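# One-Variable Fragments of Semilinear Substructural Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the axiomatization problem for the one-variable fragments of first-order **UL**, **IUL**, **MTL** and **IMTL**. Each is axiomatized by the usual S5 axioms and one rule with an eigenvariable. Unlike the density rule, this rule cannot be eliminated: none of the four fragments has a Hilbert axiomatization in finitely many variables. We also prove that the one-variable fragment of Hájek's logic **BL** is not finitely axiomatizable.

**Contents**

1. Introduction
2. Preliminaries
3. A computational example
4. Labelling of the eigenvariable
5. Completeness of the naming rule
6. Tracing copies along an odd cycle
7. Separation of two residues in **BL**
8. The proof of the Main theorem
9. Final remarks and open problems

**Notation**

| Symbol | Meaning |
|---|---|
| $\alpha\approx\beta$ | $(\alpha\to\beta)\wedge(\beta\to\alpha)\wedge t$ |
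| $\mathbf L_1$ | The one-variable fragment over $\mathbf L$, Definition 2.2 |
| $\mathbf{S5L}$, $\mathbf{S5L}^N$ | Hájek's calculus and its extension by $(N)$, Definition 2.4 |
| $\varphi\preceq\psi$ | $\mathbf{S5L}^N$ proves $\varphi\to\psi$ |
| $\theta_m$, $\eta_\ell$ | The valid formulas of Sections 6 and 7 |

## 1. Introduction

The one-variable fragment of classical predicate logic is the modal logic S5, with $\Box$ and $\Diamond$ read as $\forall x$ and $\exists x$. Halmos [14] developed its algebraic theory. Rutledge [20] axiomatized the corresponding fragment of Łukasiewicz logic, and Bull [5] that of intuitionistic logic. Bezhanishvili and Harding [2] derived Bull's theorem from the superamalgamation of Heyting algebras.

Hájek introduced these modal logics over his basic logic **BL** in [12] and proposed a calculus for them in [13]. It consists of the usual quantifier axioms, the constant domain axiom and the law $\Diamond\varphi\odot\Diamond\varphi\to\Diamond(\varphi\odot\varphi)$. We write $\mathbf{S5L}$ for this calculus over a logic $\mathbf L$. It is complete for Łukasiewicz logic and Gödel logic [6, 7, 20], and a similar calculus is complete for Abelian logic [18].

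Cintula, Metcalfe and Tokuda [8] axiomatized the one-variable fragment for every variety of lattice-based algebras with superamalgamation. They left open the case of semilinear logics, including the uninorm logic **UL**, its involutive extension **IUL**, and the t-norm logics **MTL** and **IMTL**. The amalgamation method does not reach **MTL**, whose chains do not amalgamate [11]. Completeness of finite calculi for **MTL** and **IMTL** is nevertheless asserted in [22].

Our approach to completeness comes from the treatment of the density rule of Takeuti and Titani [21]. Metcalfe and Montagna [17] first obtain completeness by adding this eigenvariable rule, and then eliminate it. For **IUL**, Wang [23] introduced the idea of giving each occurrence of the eigenvariable its own label, treating the labelled copies as independent eigenvariables, and tracing the links between them. We apply a simple form of this labelling to the *naming rule*

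$$\frac{(\alpha\approx\Box p)\to\varphi}{\varphi}\ (N)$$

where the variable $p$ occurs in neither $\alpha$ nor $\varphi$. The rule gives a name to the value of $\alpha$ at the current world. It is related to Gabbay's irreflexivity rule [9] and to the naming rules of hybrid logic [3].

**Theorem 1.1 (Main theorem).** *Let $\mathbf L$ be an axiomatic extension of $\mathbf{UL}$.*

*(i) $\mathbf{S5L}^N$ proves exactly the formulas true in all strongly safe $\mathbf L$-models. If $\mathbf L$-chains admit regular completions, as they do for $\mathbf{UL}$, $\mathbf{IUL}$, $\mathbf{MTL}$ and $\mathbf{IMTL}$, then its theorems are exactly $\mathbf L_1$.*

*(ii) If $\mathbf{UL}\subseteq\mathbf L\subseteq\mathbf{IMTL}$, then for no $n$ is $\mathbf L_1$ axiomatized by a Hilbert system whose axioms and rules contain at most $n$ variables each.*

*(iii) If $\mathbf{BL}\subseteq\mathbf L\subseteq\mathbf{SBL}$, then $\mathbf L_1$ is not axiomatized by any finite Hilbert system.*

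*Parts (ii) and (iii) remain true if all instances of theorems of $\mathbf L$ are allowed as further axioms.*

In particular, Hájek's calculus is incomplete for **BL**, the assertions of [22] mentioned above are false, and no finite list of further axioms repairs either.

In Section 4 labelling removes any number of uses of a name, one copy at a time, and this yields the completeness proof of Section 5. In Section 6 we place linked copies of one truth value around an odd cycle. They can be moved when a vertex is deleted, but not when the cycle is whole. This gives algebras that are representable locally but not globally, as in Monk's method for cylindric algebras [19]. Section 7 uses an arithmetical obstruction instead. No theorem of [23] is needed.

## 2. Preliminaries

Formulas are built from countably many variables with $\odot,\to,\wedge,\vee,t,f,\bot,\top,\Box,\Diamond$. We write $\varphi^n$ for the $n$-fold $\odot$-product and $\neg\varphi$ for $\varphi\to f$. A formula is *modalized* if every occurrence of a variable lies in the scope of $\Box$ or $\Diamond$.

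**Definition 2.1** ([12, 17]). A **UL**-*chain* is a bounded chain with an element $f$ and a commutative monoid $(\odot,t)$ such that $a\odot b\le c$ iff $a\le b\to c$. The other logics add the following laws:

- **IUL** adds $\neg\neg a=a$.
- **MTL** adds $t=\top$ and $f=\bot$.
- **IMTL** is the combination of **IUL** and **MTL**.
- **BL** is **MTL** with $a\odot(a\to b)=a\wedge b$.
- **SBL** is **BL** with $a\wedge\neg a=\bot$.

An $\mathbf L$-*algebra* is a subdirect product of $\mathbf L$-chains. An element is *designated* if it is $\ge t$.

A *regular completion* of an $\mathbf L$-chain is an embedding into a complete $\mathbf L$-chain that preserves all existing infima and suprema. For **UL**, **IUL**, **MTL** and **IMTL**, the Dedekind–MacNeille completion is one [10, 17].

**Definition 2.2** ([8, 13]). An $\mathbf L$-*model* consists of a nonempty set $W$, an $\mathbf L$-chain $B$, and a value $\|q\|_w\in B$ for each variable $q$ and each $w\in W$. The propositional connectives are evaluated pointwise, and

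$$\|\Box\varphi\|_v=\inf_w\|\varphi\|_w,\qquad \|\Diamond\varphi\|_v=\sup_w\|\varphi\|_w .$$

The model is *safe* if all these values exist. It is *strongly safe* if they still exist when a constant for each element of $B$ is added to the language. A formula is *true* in the model if its value is designated at every world. The *one-variable fragment* $\mathbf L_1$ is the set of formulas true in all safe $\mathbf L$-models.

**Definition 2.3.** A *Hilbert system* is a set of rules $\varphi_1,\dots,\varphi_k/\varphi$ with $k\ge0$, applied under arbitrary substitutions. A rule is *sound* if it preserves truth in each safe $\mathbf L$-model. The system *axiomatizes* $\mathbf L_1$ if its rules are sound and it derives every member of $\mathbf L_1$.

**Definition 2.4** (after [13]). The calculus $\mathbf{S5L}$ has all instances of theorems of $\mathbf L$ as axioms. Its rules are modus ponens, adjunction and necessitation $\varphi/\Box\varphi$. It also has the following axioms, where $\nu$ is modalized:

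$$\begin{array}{ll}
\Box\varphi\to\varphi, & \varphi\to\Diamond\varphi,\\
\Box(\nu\to\varphi)\to(\nu\to\Box\varphi), & \Box(\varphi\to\nu)\to(\Diamond\varphi\to\nu),\\
(CD)\ \ \Box(\nu\vee\varphi)\to(\nu\vee\Box\varphi),\qquad & (SQ)\ \ \Diamond\varphi\odot\Diamond\varphi\to\Diamond(\varphi\odot\varphi).
\end{array}$$

The calculus $\mathbf{S5L}^N$ is $\mathbf{S5L}$ with the rule $(N)$.

These axioms are true in every safe model. Over $\mathbf L$ they reduce to finitely many: take $\nu=\Box q$, and add $\nu\to\Box\nu$ for $\nu$ a constant, $\Diamond q$, or $\Box q\circ\Box r$ with $\circ$ a binary connective. For modalized $\nu$, the axioms and necessitation give

$$\nu\preceq\varphi\iff\nu\preceq\Box\varphi,\qquad\qquad \varphi\preceq\nu\iff\Diamond\varphi\preceq\nu. \tag{2.1}$$

Iterating $(SQ)$, we get

$$(\Diamond\varphi)^n\preceq\Diamond(\varphi^n)\quad\text{whenever $n$ is a power of }2. \tag{2.2}$$

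A *filter* of an $\mathbf L$-algebra is an upward closed set containing $t$ and closed under $\odot$ and $\wedge$. We write $\mathrm{Fg}(S)$ for the filter generated by $S$. The following facts are standard.

**Lemma 2.5** ([10]). *In every $\mathbf L$-algebra:*

*(i) $a\in\mathrm{Fg}(S)$ iff $s^n\le a$ for some $n\ge1$ and some meet $s$ of $t$ with finitely many members of $S$;*

*(ii) $\mathrm{Fg}(S,a)\cap\mathrm{Fg}(S,b)=\mathrm{Fg}(S,a\vee b)$;*

*(iii) a filter $T$ defines a congruence by $(a\approx b)\in T$, and $a/T$ is designated iff $a\in T$. The quotient is a chain if $T$ is prime, that is, if $a\vee b\in T$ implies $a\in T$ or $b\in T$.*

**Definition 2.6.** A *modal $\mathbf L$-algebra* $A$ is an $\mathbf L$-algebra with two unary operations $\Box,\Diamond$. It is *functional* if there are an $\mathbf L$-chain $B$ and a nonempty family of $\mathbf L$-algebra homomorphisms $h_w:A\to B$ that separates the elements of $A$ and satisfies

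$$h_v(\Box a)=\inf_w h_w(a),\qquad h_v(\Diamond a)=\sup_w h_w(a)$$

for all $v$ and $a$. A rule *holds* in $A$ if every valuation designating its premises designates its conclusion.

**Lemma 2.7.** *Every sound rule holds in every functional modal $\mathbf L$-algebra.*

*Proof.* Given a valuation $e$ in $A$, put $\|q\|_w:=h_w(e(q))$. By induction, the model is safe and $\|\varphi\|_w=h_w(e(\varphi))$. Since the $h_w$ separate elements, $\varphi$ is true in this model iff $e(\varphi)\wedge t=t$. ∎

## 3. A computational example

Let $g(x):=(x\to\Box z_1)\to\Box z_2$ and $c:=\Diamond(x\odot g(x))$. We derive

$$\theta_3:=\Diamond x\odot\Diamond g(x)\to c$$

in $\mathbf{S5UL}^N$. Since $g$ is monotone, every chain satisfies

$$a\odot g(b)\le (a\odot g(a))\vee(b\odot g(b)). \tag{3.1}$$

**Step 1 (Naming).** Let $u:=(x\approx\Box p)$. Then $u\preceq t$, and

$$u\odot\Box p\preceq x,\qquad u\odot g(x)\preceq g(\Box p),\qquad u\odot g(\Box p)\preceq g(x).$$

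By (3.1) and (2.1), $\Diamond x\odot g(\Box p)\preceq c\vee(\Box p\odot g(\Box p))$. Therefore

$$u^3\odot\Diamond x\odot g(x)\ \preceq\ u^2\odot\big(c\vee(\Box p\odot g(\Box p))\big)\ \preceq\ c .$$

**Step 2 (Labelling).** The name has been used three times, so $(N)$ does not apply. Put $u_i:=(x\approx\Box p_i)$ for $i=1,2,3$. Step 1 holds for each $u_i$, and $u_1\odot u_2\odot u_3\preceq u_1^3\vee u_2^3\vee u_3^3$. Hence we have proved

$$u_1\to(u_2\to(u_3\to(\Diamond x\odot g(x)\to c))).$$

**Step 3 (Removal of the copies).** Three applications of $(N)$ give $\Diamond x\odot g(x)\preceq c$. Now (2.1) gives $\theta_3$.

Section 6 constructs a finite chain $A_3$ that refutes $\theta_3$. It has three linked elements $x_1$, $x_2=x_1\to\Box z_1$ and $x_3=x_2\to\Box z_2$, with $\Box x_i<x_i<\Diamond x_i$. In a model, the value of $x_1$ would have to approach $\Diamond x_1$. As it rises, $x_2$ falls and $x_3$ rises, so the product $x_1\odot x_3$ approaches $\Diamond x_1\odot\Diamond x_3$. In $A_3$, however, this product is a constant strictly below $\Diamond x_1\odot\Diamond x_3$. A longer cycle hides the same conflict from all rules with few variables.

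## 4. Labelling of the eigenvariable

**Lemma 4.1.** *Suppose that $p$ does not occur in $\alpha,\chi,\varphi$ and that $(\alpha\approx\Box p)^n\odot\chi\preceq\varphi$. Then $\chi\preceq\varphi$.*

*Proof.* Choose distinct new variables $p_1,\dots,p_n$ and put $u_i:=(\alpha\approx\Box p_i)$. Interchanging $p$ and $p_i$ throughout a proof preserves all eigenvariable conditions. So $u_i^n\preceq\chi\to\varphi$ for each $i$.

In a chain, a product of $n$ elements is at most the $n$-th power of the largest. Thus $u_1\odot\dots\odot u_n\preceq u_1^n\vee\dots\vee u_n^n$, and

$$u_1\to(u_2\to\cdots(u_n\to(\chi\to\varphi))\cdots)$$

is provable. Apply $(N)$ to $p_1,\dots,p_n$ in turn. ∎

Let $F$ be the $\mathbf L$-algebra of formulas modulo mutual $\preceq$, and let $C$ be its subalgebra of modalized formulas. We identify formulas with their classes.

**Definition 4.2.** A *condition* is a pair $(\Gamma,\delta)$, where $\Gamma$ is a finite set of modalized formulas, $\delta$ is modalized, and $\delta\notin\mathrm{Fg}(\Gamma)$.

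**Lemma 4.3.** *Let $(\Gamma,\delta)$ be a condition, let $\alpha$ be a formula, and let $p$ not occur in $\Gamma,\delta,\alpha$. Put $u:=(\alpha\approx\Box p)$.*

*(i) If $\Diamond\beta\in\Gamma$ and $\beta\preceq t$, then $(\Gamma\cup\{\Diamond(\beta\wedge u)\},\delta)$ is a condition.*

*(ii) At least one of $(\Gamma\cup\{\Box\alpha\},\delta)$ and $(\Gamma\cup\{\Diamond u\},\delta\vee\Box p)$ is a condition.*

*Proof.* Let $\gamma:=t\wedge\bigwedge\Gamma$.

(i) Suppose not. We have $\beta\odot u\preceq\Diamond(\beta\wedge u)\preceq t$. So Lemma 2.5(i) gives $\gamma^n\odot\beta^n\odot u^n\preceq\delta$ for some $n$, which may be increased to a power of $2$. By Lemma 4.1, $\beta^n\preceq\gamma^n\to\delta$. By (2.1) and (2.2), $(\Diamond\beta)^n\preceq\gamma^n\to\delta$. Since $\gamma\preceq\Diamond\beta$, we get $\gamma^{2n}\preceq\delta$, a contradiction.

(ii) Suppose that neither pair is a condition. From the second, $\gamma^n\odot u^n\preceq\delta\vee\Box p$ for some $n$. Multiplying by $u$ gives $\gamma^n\odot u^{n+1}\preceq\delta\vee\alpha$. By Lemma 4.1, (2.1) and $(CD)$, we get $\gamma^n\preceq\delta\vee\Box\alpha$. The first pair and Lemma 2.5(ii) now give

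$$\delta\in\mathrm{Fg}(\Gamma,\delta)\cap\mathrm{Fg}(\Gamma,\Box\alpha)=\mathrm{Fg}(\Gamma,\delta\vee\Box\alpha)=\mathrm{Fg}(\Gamma),$$

a contradiction. ∎

## 5. Completeness of the naming rule

Fix a formula $\varphi_0$ that is not provable in $\mathbf{S5L}^N$.

**Construction 5.1.** We build conditions $(\Gamma_k,\delta_k)$, starting from $(\emptyset,\Box\varphi_0)$. We also create labels. Each label $w$ has a current *description* $\beta\preceq t$ with $\Diamond\beta\in\Gamma_k$. There are two kinds of task.

(a) *Decide $\alpha$.* If $\Box\alpha$ can be added to $\Gamma_k$, add it. Otherwise pass to the second pair of Lemma 4.3(ii), and create a new label with description $\alpha\approx\Box p$.

(b) *Name $\alpha$ at $w$.* Apply Lemma 4.3(i) to the description $\beta$ of $w$. The new description is $\beta\wedge(\alpha\approx\Box p)$.

Arrange that every formula is eventually decided, and eventually named at every label. Let $W$ be the set of labels and let $T:=C\cap\mathrm{Fg}(\bigcup_k\Gamma_k)$.

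Both $\Gamma_k$ and $\delta_k$ increase with $k$, so no $\delta_k$ belongs to the filter $T$ of $C$.

**Lemma 5.2.** *$B:=C/T$ is an $\mathbf L$-chain.*

*Proof.* Let $c,c'\in C\setminus T$. These formulas are equivalent to $\Box c$ and $\Box c'$, so both were decided by the second alternative, say with variables $p,p'$. Then $\Box p\vee\Box p'\preceq\delta_k$ for some $k$.

The formulas $c\approx\Box p$ and $c'\approx\Box p'$ are modalized, and their diamonds lie in $T$. Hence they lie in $T$ themselves. So $c\vee c'$ is congruent to $\Box p\vee\Box p'$, which is not in $T$. Thus $T$ is prime. ∎

**Lemma 5.3.** *For each $w\in W$ there is an $\mathbf L$-algebra homomorphism $h_w:F\to B$ extending the quotient map of $C$. If $\Box\alpha\notin T$, then $h_w(\alpha)<t$ for some $w$.*

*Proof.* Let $T_w$ be the filter of $F$ generated by $T$ and all descriptions of $w$. Suppose that $c\in C\cap T_w$. The descriptions decrease, so $\gamma\odot\beta^n\preceq c$ for some $\gamma\in T$, some description $\beta$ of $w$, and some power $n$ of $2$. By (2.1) and (2.2), $\gamma\odot(\Diamond\beta)^n\preceq c$. Since $\Diamond\beta\in T$, we get $c\in T$.

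Thus $C\cap T_w=T$, and the natural map $B\to F/T_w$ is injective. It is surjective because each $\alpha$ is congruent modulo $T_w$ to its name $\Box p$ at $w$. Define $h_w$ as the quotient map of $F$ followed by the inverse of this isomorphism.

If $\Box\alpha\notin T$, then deciding $\alpha$ created a label $w$ with $h_w(\alpha)=\Box p/T$ and $\Box p\notin T$. ∎

**Theorem 5.4.** *$\varphi_0$ is not true in some strongly safe $\mathbf L$-model.*

*Proof.* Since $\Box\varphi_0\notin T$, some $w\in W$ has $h_w(\varphi_0)<t$. We claim that for every $\varphi$,

$$\inf_w h_w(\varphi)=\Box\varphi/T,\qquad \sup_w h_w(\varphi)=\Diamond\varphi/T .$$

Clearly $\Box\varphi/T$ is a lower bound. Let $c\in C$ with $c/T>\Box\varphi/T$. Then $c\to\Box\varphi\notin T$, so $\Box(c\to\varphi)\notin T$. Lemma 5.3 gives $w$ with $h_w(\varphi)<c/T$.

Likewise, $\Diamond\varphi/T$ is an upper bound. If $c/T<\Diamond\varphi/T$, then $\Box(\varphi\to c)\notin T$, so $h_w(\varphi)>c/T$ for some $w$. This proves the claim.

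Put $\|q\|_w:=h_w(q)$. By induction, $\|\varphi\|_w=h_w(\varphi)$ for all $\varphi$. The model is strongly safe, since each element of $B$ is the constant value of a modalized formula. ∎

## 6. Tracing copies along an odd cycle

Let $m\ge3$ be odd. Define $g_1(x):=x$ and $g_{i+1}(x):=g_i(x)\to\Box z_i$, and put

$$\theta_m:=\Diamond x\odot\Diamond g_m(x)\to\Diamond(x\odot g_m(x)).$$

**Lemma 6.1.** *$\theta_m$ is true in every safe $\mathbf{UL}$-model.*

*Proof.* The values of the $\Box z_i$ are constant and $m-1$ is even. So $g_m$ is a monotone function of the value of $x$, and it satisfies (3.1). Products distribute over existing suprema, so

$$\|\Diamond x\odot\Diamond g_m(x)\|=\sup_{v,w}\ \|x\|_v\odot g_m(\|x\|_w)\ \le\ \|\Diamond(x\odot g_m(x))\|. \qquad ∎$$

**Construction 6.2.** Consider the cycle on $\{1,\dots,m\}$ with edges $\{i,i+1\}$ and $\{1,m\}$. Different edges have different sums, since $2i+1$ is odd and $m+1$ is even. Let

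$$Y:=\{0,\tfrac12,1,\tfrac32,\dots,2m\},\qquad X:=\{1,\dots,m\}\times[-1,1].$$

Order $X$ lexicographically, and call $\{i\}\times[-1,1]$ *block $i$*. Let $B_m:=Y\cup X\cup\{t\}$, ordered by $Y<X<t$, with $f=\bot=0$ and $\top=t$.

The element $t$ is the unit. The product of a member of $Y$ with any element other than $t$ is $0$. If $\{i,j\}$ is not an edge, put $(i,a)\odot(j,b):=i+j$. If it is an edge, put

$$(i,a)\odot(j,b):=\begin{cases} i+j-1&\text{if }a=-1\text{ or }b=-1,\\ i+j-\frac12&\text{if }a,b>-1\text{ and }a+b\le0,\\ i+j&\text{if }a+b>0.\end{cases}$$

**Lemma 6.3.** *$B_m$ is a complete $\mathbf{MTL}$-chain. We have $t\to y=y$, and $x\to y=t$ if $x\le y$. If $y<x<t$ and either $x\in Y$ or $y\in X$, then $x\to y=(m,1)$.*

*In the remaining case, $x=(i,a)$ and $y\in Y$. Put $j:=\lfloor y\rfloor+1-i$. If $\{i,j\}$ is an edge, then*

$$x\to y=\begin{cases}(j,1)&\text{if }a=-1,\\ (j,-1)&\text{if }a>-1\text{ and }y=i+j-1,\\ (j,-a)&\text{if }a>-1\text{ and }y=i+j-\frac12.\end{cases}\tag{6.1}$$

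*Otherwise $x\to y$ is $2m$ for $j\le1$, and $(\min(j-1,m),1)$ for $j\ge2$.*

*Proof.* The product is commutative. It is associative because every product of three elements other than $t$ is $0$.

On a fixed pair of blocks $i,j$, the product is monotone and has values in $[i+j-1,i+j]$. Hence it is monotone on $X$. Products of non-units lie in $Y$, so it is monotone on $B_m$. The first formulas for $\to$ are immediate.

In the remaining case, the product of $x$ with any member of $Y$, or of a block below $j$, is at most $\lfloor y\rfloor$. Its product with $t$, or with a member of a block above $j$, exceeds $y$. Inspection of block $j$, if there is one, gives the stated values. ∎

**Construction 6.4.** Let

$$A_m:=Y\cup\big(\{1,\dots,m\}\times\{-1,0,1\}\big)\cup\{t\}.$$

By Lemma 6.3, this is a subalgebra of $B_m$. Put $\Box(i,0):=(i,-1)$ and $\Diamond(i,0):=(i,1)$, and let both operations fix all other elements.

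For $1\le k\le m$, obtain $A_m^k$ from $A_m$ by deleting $(k,0)$ and the two numbers $j+k-\frac12$ for which $\{j,k\}$ is an edge.

**Lemma 6.5.** *$\theta_m$ fails in $A_m$.*

*Proof.* Assign $(1,0)$ to $x$ and $2i+\frac12$ to $z_i$. By (6.1), $g_i(x)$ has value $(i,0)$. The antecedent of $\theta_m$ has value $(1,1)\odot(m,1)=m+1$. Its consequent has value $\Diamond((1,0)\odot(m,0))=m+\frac12$. ∎

**Lemma 6.6.** *Each $A_m^k$ is a functional subalgebra of $A_m$. Every set of fewer than $m/2$ elements of $A_m$ lies in some $A_m^k$.*

*Proof.* Apart from returning an argument, the operations of $A_m$ produce a non-integer member of $Y$, or an element $(j,0)$, in only two ways:

$$(i,0)\odot(j,0)=i+j-\tfrac12,\qquad (i,0)\to(i+j-\tfrac12)=(j,0),\tag{6.2}$$

where $\{i,j\}$ is an edge. The edge sums are distinct, so a deleted result requires a deleted argument. Hence $A_m^k$ is a subalgebra. Each element is deleted for at most two values of $k$, which proves the second assertion.

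The cycle without $k$ is a path. So we can choose signs $\varepsilon_i=\pm1$, for $i\ne k$, that are opposite on adjacent vertices. For $r\in(-1,1)$ define $h_r:A_m^k\to B_m$ by

$$h_r(i,0):=(i,\varepsilon_i r),$$

and let $h_r$ fix all other elements. This map is strictly increasing.

It preserves both equations (6.2), since $\varepsilon_ir+\varepsilon_jr=0$. Consider any other product or residual whose value is not an argument. By Construction 6.2 and Lemma 6.3, its value is fixed by $h_r$, and is unchanged when the arguments are replaced by their images. So $h_r$ is an embedding of **MTL**-algebras.

Finally, $\inf_r h_r(i,0)=(i,-1)$ and $\sup_r h_r(i,0)=(i,1)$, as required. ∎

To pass to **IMTL** we use Jenei's disconnected rotation [15]. For an **MTL**-chain $B$, let $B^\rho$ consist of $B$ placed above an order-reversed copy $\{a':a\in B\}$. Put $f=\bot=t'$. Keep $\odot$ and $\to$ on $B$, and set

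$$\begin{array}{lll}a\odot b'=(a\to b)',\quad& a'\odot b'=t',&\\ a\to b'=(a\odot b)',& a'\to b=t,\quad& a'\to b'=b\to a.\end{array}$$

Then $B^\rho$ is an **IMTL**-chain. If $B$ has modal operations, extend them by $\Box(a'):=(\Diamond a)'$ and $\Diamond(a'):=(\Box a)'$.

**Lemma 6.7.** *$\theta_m$ fails in $A_m^\rho$. Every set of fewer than $m/2$ elements of $A_m^\rho$ lies in a subalgebra that is a functional modal $\mathbf{IMTL}$-algebra.*

*Proof.* The computation of Lemma 6.5 is unchanged. The given elements lie in some $(A_m^k)^\rho$. Extend $h_r$ by $h_r(a'):=h_r(a)'$. The displayed formulas show that it embeds $(A_m^k)^\rho$ into the complete chain $B_m^\rho$. Priming interchanges infima and suprema, so Definition 2.6 is satisfied. ∎

## 7. Separation of two residues in BL

Let $G$ be a totally ordered abelian group. Write $G^-$ for its negative cone, with top $0$ and

$$a\odot b=a+b,\qquad a\to b=\min(0,b-a).$$

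For $u>0$, write $G[u]$ for the interval $[-u,0]$, with the same $\to$ and with $a\odot b=\max(a+b,-u)$. Put $\mathbf 2:=\mathbb Z[1]$.

In an *ordinal sum* $\oplus$ of such structures, the tops are identified. If $a$ is a non-top element of a lower summand than $b$, then $a<b$ and $a\odot b=b\to a=a$.

We use the structure theorem [1, 4]: every **BL**-chain is an ordinal sum of structures of the forms $G^-$ and $G[u]$. Conversely, every such sum with first summand $\mathbf 2$ is an **SBL**-chain.

Let $\ell$ be a prime. Put $c:=\Box y$, $\zeta_0:=x^{\ell-1}$ and $\zeta_1:=x^{\ell-1}\odot c$. For $r=0,1$, let

$$\varphi_r:=(c\to x)\ \vee\ \big((\zeta_r\odot x\to\zeta_r\odot x\odot c)\to c\big)\ \vee\ \big(x\to(\zeta_r\to\zeta_r\odot x)\odot c\big).$$

Define

$$\eta_\ell:=\big(c\to(\Diamond(y\to c))^2\big)\vee\Box\varphi_0\vee\Box\varphi_1 .$$

**Lemma 7.1.** *$\eta_\ell$ is true in every safe $\mathbf{BL}$-model.*

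*Proof.* Suppose that all three disjuncts have value below the top. We use the same letters for formulas and their values. Put $d:=\Diamond(y\to c)$, so that $d^2<c$. Then $c$ is not the top. Let $Q$ be its summand and $G$ the group of $Q$.

We first show that $-c$ is the least positive element of $G$. Otherwise there is $v\in Q$ with $c<v<0$. Replacing $v$ by $\min(v,c-v)$, we may assume $2v\le c$. As $c=\inf_w\|y\|_w$, some world has $\|y\|_w<v$. Then $d\ge v\to c=c-v$, so $d^2\ge c$, a contradiction.

Fix $r\in\{0,1\}$ and a world where $\varphi_r$ is not true. At this world, writing $\zeta$ for $\zeta_r$, we have

$$x<c,\qquad c<(\zeta\odot x\to\zeta\odot x\odot c),\qquad (\zeta\to\zeta\odot x)\odot c<x .$$

The third inequality implies $x\odot c<x$, so $x$ is not in a summand below $Q$. With the first inequality this gives $x\in Q$, and hence $\zeta\in Q$.

If $(\zeta\odot x)+c$ belonged to $Q$, the right side of the second inequality would be $c$. So $Q=G[u]$ for some $u$, and $(\zeta\odot x)+c<-u$. The minimality of $-c$ gives $\zeta\odot x=-u$. Thus $\zeta+x\le-u$ and $\zeta\to\zeta\odot x=-u-\zeta$.

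The third inequality now gives $-u-\zeta+c<x$, and hence $-u-\zeta\le x$. So $\zeta+x=-u$. In particular $\zeta>-u$, so no truncation occurs in $\zeta$, and

$$\ell x+rc=-u .$$

Let $x_0,x_1$ be the elements so obtained for $r=0,1$. Then $\ell(x_1-x_0)=-c$, which contradicts the minimality of $-c$. ∎

**Construction 7.2.** Let $K:=\mathbb Z^-$ and $E:=\mathbb Z[\ell]$. For $r=0,1$, let

$$M_r:=(\mathbb Z\times_{\mathrm{lex}}\mathbb Z)[(\ell,r)].$$

These are chains of the kind studied by Komori [16]. Identify $K$ with $\{0\}\times\mathbb Z^-\subseteq M_r$.

Let $\pi:M_r\to E$ be the first projection. Let $\pi:E\oplus K\to E$ fix $E$ and send $K$ to $0$. Both maps preserve $\odot,\to,\wedge,\vee$, and the preimage of $0$ under each is $K$. Write $\iota$ for the non-top element of the last summand of $K\oplus\mathbf 2$.

The algebra $A^r$ consists of a new least element $\bot$ and all tuples

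$$a=(a_0,a_1,a_2,a_3)\in(K\oplus\mathbf 2)\times M_0\times M_r\times(E\oplus K)\quad\text{with}\quad \pi a_1=\pi a_2=\pi a_3 .$$

Denote this common value by $\pi a$. Prefixing $\mathbf 2$ to each of the four factors exhibits $A^r$ as a subalgebra of a product of **SBL**-chains.

Identify $k\in K$ with $(k,k,k,k)$. Put $\lfloor\iota\rfloor=-1$, $\lceil\iota\rceil=0$, and $\lfloor k\rfloor=\lceil k\rceil=k$ for $k\in K$. Let $\Box$ and $\Diamond$ fix $\bot$, and define

$$\begin{array}{lll}\Box a:=\bot,&\Diamond a:=\lceil a_0\rceil&\text{if }\pi a<0,\\ \Box a:=\min(\lfloor a_0\rfloor,a_1,a_2,a_3),\quad&\Diamond a:=\max(\lceil a_0\rceil,a_1,a_2,a_3)\quad&\text{if }\pi a=0.\end{array}$$

**Lemma 7.3.** *$\eta_\ell$ fails in $A^1$.*

*Proof.* Assign $(\iota,0,0,0)$ to $y$. Assign $(0,(-1,0),(-1,0),-1)$ to $x$, with the last coordinate in $E$. Then $c=-1\in K$ and $y\to c=c$. So the first disjunct of $\eta_\ell$ has value $c\to c^2=c$.

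In coordinate $r+1$, which lies in $M_r$, the value of $\zeta_r\odot x$ is the least element $(-\ell,-r)$. Also $\zeta_r\to\zeta_r\odot x=x$ there. The three disjuncts of $\varphi_r$ therefore have coordinates $(-1,1)$, $c$ and $c$. Hence $\Box\varphi_r\le c$ for both $r$, and $\eta_\ell$ has value $c$. ∎

**Lemma 7.4.** *$A^0$ is a functional modal $\mathbf{SBL}$-algebra.*

*Proof.* Let $E_0,E_1,\dots$ be copies of $E$, and let

$$B:=\mathbf 2\oplus(\cdots\oplus E_2\oplus E_1\oplus E_0)\oplus M_0\oplus\bigoplus_{n\in\mathbb Z}\mathbf 2 .$$

Let $\iota_n$, for $n\in\mathbb Z$, be the non-top elements of the final summands. Take the following homomorphisms from $A^0$ to $B$, each fixing $\bot$:

- for each $n\in\mathbb Z$, the map $a\mapsto a_0$, with $\iota$ sent to $\iota_n$;
- the maps $a\mapsto a_1$ and $a\mapsto a_2$;
- for each $n\ge0$, the map $a\mapsto a_3$, with $E$ sent onto $E_n$.

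They separate elements. The $\iota_n$ have the top as supremum. Their infimum is $-1\in K$, the largest non-top element of $M_0$. This gives the required infimum and supremum when $\pi a=0$.

If $\pi a<0$, the images of $a_3$ in the $E_n$ descend to $\bot$. The images of $a_1,a_2,a_3$ all lie below $K$, so the supremum is $\lceil a_0\rceil$. ∎

**Lemma 7.5.** *Let $\Sigma$ be a finite set of formulas closed under subformulas. For all sufficiently large primes $\ell$, and every valuation $e$ in $A^1$, some valuation $e'$ in $A^0$ designates exactly the same members of $\Sigma$.*

*Proof.* Let

$$J:=\{0,-\ell\}\cup\{\pi e(\sigma):\sigma\in\Sigma,\ e(\sigma)\ne\bot\}.$$

Call $\lambda:J\to\mathbb Z$ *additive* if $\lambda(i)+\lambda(j)=\lambda(i+j)$ whenever $i,j,i+j\in J$. The values $\lambda(-\ell)$ of the additive maps form a subgroup $d\mathbb Z$, with $d\ge0$.

The number $d$ depends only on the isomorphism type of $J$ with the ternary relation $i+j=k$ and the marked element $-\ell$. Since $|J|\le|\Sigma|+2$, there are finitely many such types. So $d$ has a bound that depends only on $\Sigma$. The inclusion $J\to\mathbb Z$ is additive, so $d$ divides $\ell$. For primes above the bound, therefore, $d=1$.

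Choose an additive $\lambda$ with $\lambda(-\ell)=-1$. Necessarily $\lambda(0)=0$. The map

$$\tau(i,k):=(i,k-\lambda(i))$$

is an order automorphism of $J\times_{\mathrm{lex}}\mathbb Z$. It fixes $K$, and it sends the least element of $M_1$ to that of $M_0$.

For a tuple $a\in A^1$ with $\pi a\in J$, let $\tau a\in A^0$ result from applying $\tau$ to $a_2$. Put $\tau\bot:=\bot$. Let $e'(q):=\tau e(q)$ for the variables in $\Sigma$. We show by induction that $e'(\sigma)=\tau e(\sigma)$ for all $\sigma\in\Sigma$.

Constants, lattice operations and operations with an argument $\bot$ are clear. For $\odot$ and $\to$, only coordinate $2$ needs checking. Let the arguments be $a,b$, with $\pi a=i$ and $\pi b=j$.

*Product.* If $i+j<-\ell$, both products are the least element. Otherwise $i+j=\pi(a\odot b)\in J$. Then $\tau(a_2+b_2)=\tau a_2+\tau b_2$, and $\tau$ respects truncation at the least element.

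*Residual.* If $a_2\le b_2$, both residuals are $0$. Otherwise $j-i=\pi(a\to b)\in J$, so $\tau(b_2-a_2)=\tau b_2-\tau a_2$.

*Modalities.* If $\pi a=0$, then $\tau a=a$. If $\pi a<0$, then $\Box a$ and $\Diamond a$ do not depend on $a_2$. In both cases $\tau$ fixes the result.

Finally, $\tau a$ is the top iff $a$ is the top. ∎

## 8. The proof of the Main theorem

(i) Completeness is Theorem 5.4. For soundness we need only check $(N)$. Suppose that $\varphi$ is not designated at a world $w$ of a strongly safe model. Give $p$ the constant value $\|\alpha\|_w$. The model remains strongly safe, and the values of $\alpha$ and $\varphi$ do not change. Now $\alpha\approx\Box p$ has value $t$ at $w$, so the premise of $(N)$ is not designated there.

A regular completion turns a safe model into a strongly safe model with the same values. This gives the second assertion.

(ii) Suppose that a Hilbert system with at most $n$ variables in each rule axiomatizes $\mathbf L_1$. Choose an odd $m>\max(2n,2)$. Every **IMTL**-chain is an $\mathbf L$-chain.

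By Lemma 6.7, any values in $A_m^\rho$ of the variables of a rule lie in a functional subalgebra. By Lemma 2.7, every rule of the system holds in $A_m^\rho$. So every derivable formula is designated under all valuations in $A_m^\rho$. But $\theta_m\in\mathbf L_1$ by Lemma 6.1, and $\theta_m$ fails in $A_m^\rho$. This is a contradiction.

(iii) Suppose that a finite Hilbert system axiomatizes $\mathbf L_1$. Let $\Sigma$ be the set of subformulas of its rules, and choose $\ell$ as in Lemma 7.5. The rules hold in $A^0$ by Lemmas 7.4 and 2.7. Hence they hold in $A^1$ by Lemma 7.5. But $\eta_\ell\in\mathbf L_1$ by Lemma 7.1, and $\eta_\ell$ fails in $A^1$ by Lemma 7.3. This is a contradiction.

The algebras $A_m^\rho$ and $A^1$ are $\mathbf L$-algebras in the respective cases. So adding all instances of theorems of $\mathbf L$ affects neither argument. ∎

## 9. Final remarks and open problems

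Parts (ii) and (iii) do not depend on the notion of safety. The formulas $\theta_m$ and $\eta_\ell$ are true in all safe models, while the models we used give values to all first-order formulas, even with constants.

In Section 6 this holds because the chain is complete. In Section 7, the finitely many predicates and constants of a formula take finitely many values in $M_0$. By induction, the values of the formula lie in the union of a finite subset of $M_0$ with the other summands of $B$. Every subset of such a union has an infimum and a supremum in $B$. Thus the negative results also hold for the one-variable theorems of the first-order calculi.

Inequality (3.1) holds in all **UL**-algebras. So (ii) also holds when models may take values in arbitrary $\mathbf L$-algebras, which is the other semantics considered in [8].

Three questions remain.

1. Is there a transparent infinite family of axioms that replaces $(N)$ over **MTL**?
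2. Our negative results concern rules that preserve truth in each model. Do they extend to finite systems whose substitution-closed rules are merely admissible?
3. Do safe and strongly safe **BL**-models determine the same logic? If so, $\mathbf{S5BL}^N$ axiomatizes $\mathbf{BL}_1$ as well.
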